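\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}\newcommand\KK{\mathbb K}\newcommand\OO{\mathcal O}
\newcommand\bG{\mathbf G}\newcommand\bS{\mathbf S}\newcommand\bT{\mathbf T}
\newcommand\bC{\mathbf C}\newcommand\bU{\mathbf U}\newcommand\eps{\varepsilon}
\DeclareMathOperator\St{St}\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Irr{Irr}\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sgn{sgn}\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Nrd{Nrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
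\renewcommand\labelenumi{(\roman{enumi})}
\begin{document}
\title{A Solomon descent theory for the finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an analogue of Solomon's descent algebra in the group ring of any finite reductive group $G$. Its Solomon homomorphism takes values in the ring of Brauer characters, in the defining characteristic, of the dual group. It is isometric, symmetric under duality and compatible with restriction to Levi subgroups. For $\GL_n(q)$, and for the simple groups of adjoint type other than $\mathrm{PGU}_{2m+1}(q)$, we prove that this ring of Brauer characters embeds isometrically in $\ZZ G$. For $\GL_n(q)$ we extend the theory to all ordinary characters, with rational coefficients, and we show that denominators are unavoidable when $\gcd(n,q-1)>1$.
\end{abstract}

\section*{Introduction}

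Let $W$ be a finite Coxeter group. For each standard parabolic subgroup $W_J$, let $x_J\in\ZZ W$ be the sum of the shortest representatives of its left cosets. Solomon \cite{So} proved that the $x_J$ span a subring of $\ZZ W$ and that $x_J\mapsto\Ind_{W_J}^W1$ is a ring homomorphism $\theta$ into the character ring $R(W)$. This homomorphism has two further properties. It is \emph{isometric}: the coefficient of the identity in $x$ is the multiplicity of the trivial character in $\theta(x)$. It is also \emph{symmetric}: $\theta(x)(y)=\theta(y)(x)$ \cite{JR,BHS}.

Baumann and Hohlweg \cite{BH} asked for which other finite groups a character ring can be lifted to the group ring. They named two families as the first candidates: complex reflection groups and groups of Lie type. They treated the wreath products $A\wr\mathfrak S_n$ with $A$ abelian, by mapping the algebra of Mantaci and Reutenauer \cite{MR} for the dual group $A^\wedge$ onto $R(A\wr\mathfrak S_n)$, isometrically and symmetrically. For the groups of Lie type, the closest work we know is Brown's $q$-analogue of the free left regular band \cite{Br} and the study of its invariants by Brauner, Commins and Reiner \cite{BCR}. It concerns $\GL_n(q)$ and yields commutative algebras of dimension $n+1$.

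This article treats the groups of Lie type. Let $G$ be the group of rational points of a connected reductive group over a finite field of characteristic $p$. The part of the dual abelian group is played by the Deligne--Lusztig dual $G^*$, and the target of the theory is the ring $R_p(G^*)$ of $p$-Brauer characters, viewed as a subring of $R(G^*)$. Our main result is that \emph{$R_p(G^*)$ embeds isometrically and symmetrically in the group ring of $G$ over a ring of cyclotomic integers, and in $\ZZ G$ itself if $G$ is a general linear group or is simple of adjoint type other than ${}^2\!A_{2m}$}. For instance, the Brauer character rings of $\GL_n(q)$ and of $E_8(q)$ are subrings of the integral group rings of these same groups.

The construction starts from the elementary fact that the product of the Steinberg representation by a Gelfand--Graev representation is the regular representation. The endomorphisms of the second factor therefore become elements of the group ring. These endomorphisms were related to the dual group by Curtis \cite{Cu}, Bonnaf\'e and Kessar \cite{BK} and Li \cite{Li}. Li and Shotton \cite{LS} identified their ring with $R_p(G^*)$ after extending scalars and inverting $p$ and the bad primes. Eteve \cite{Et} constructed a corresponding central action at every prime $\ell\neq p$.

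The paper is organized as follows.

Section~\ref{s1} sets up the notation and proves the integrality statement that we need (Proposition~\ref{central}). It is a form of the results of \cite{LS,Et} just mentioned, and we claim no novelty for it.

In Section~\ref{s2} we define the descent algebra $\Sigma(G)\subseteq\ZZ[\zeta_p]G$ by an explicit basis (Theorem~\ref{algebra}). For $\GL_n(q)$ this basis is indexed by the $\FF_q^\times$-coloured compositions of $n$, like that of a Mantaci--Reutenauer algebra. We show that the Solomon homomorphism is isometric and has a cokernel killed by $|G|_p$ (Theorem~\ref{solomon}), that it is symmetric (Theorem~\ref{symmetry}), and that it commutes with restriction to Levi subgroups (Proposition~\ref{levi}).

In Section~\ref{s3} we remove the cokernel and the roots of unity by conjugating the algebra (Theorem~\ref{integral}). This step is arithmetic, and it does not give explicit elements.

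Section~\ref{s4} concerns ordinary characters. We decompose the square of the Steinberg representation of $\GL_n(q)$ into representations whose degrees are the sizes of the unipotent classes (Theorem~\ref{square}). This gives a $q$-analogue of the decomposition of $\CC\mathfrak S_n$ into higher Lie modules \cite{Th,GR}, and it extends the theory to all of $\QQ R(\GL_n(q))$ (Theorem~\ref{full}). We then show that no isometric lift of the whole ring $R(G^*)$ exists over algebraic integers if $G=\GL_n(q)$ with $\gcd(n,q-1)>1$, or if $G$ is simply connected with non-trivial centre (Corollary~\ref{nogo}). So a theory that is integral and covers all reductive groups must have a smaller target than $R(G^*)$.

We do not decide whether $R(G^*)$ lifts integrally for the remaining groups, and we do not treat the Suzuki and Ree groups.

\section{Brauer characters of the dual group}\label{s1}

In this section we say what we mean by a Solomon homomorphism, recall some Deligne--Lusztig theory, and let $R_p(G^*)$ act on the representations of $G$.

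\subsection{Solomon homomorphisms}

Let $G$ and $H$ be finite groups of the same order and let $\KK$ be a subring of $\CC$. We write $\KK R(H)$ for the $\KK$-span of the characters of $H$. We denote by $\varphi(f)$ the mean value of a function $f$ on $H$, and by $\tau(x)$ the coefficient of the identity in $x\in\CC G$. Functions on $G$ are extended linearly to $\CC G$.

A \emph{Solomon homomorphism} over $\KK$ is a homomorphism of unital $\KK$-algebras $\theta:\Sigma\to\KK R(H)$, defined on a unital subalgebra $\Sigma$ of $\KK G$, such that $\tau=\varphi\circ\theta$. It then carries the form $\tau(xy)$ to the form $\varphi(ff')$, as in the main theorem of \cite{BH}.

Let $R_p(H)$ be the ring of virtual characters $f$ such that $f(h)$ depends only on the $p'$-part of $h$. Restriction to the $p$-regular elements identifies $R_p(H)$ with the ring of virtual Brauer characters \cite[\S18.4]{Se}.

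\subsection{Finite reductive groups}

Let $\bG$ be a connected reductive group over $\overline\FF_p$, with the Frobenius map $F$ of an $\FF_q$-structure. Bold letters denote $F$-stable algebraic groups and plain letters their groups of fixed points. We fix opposite Borel subgroups $\mathbf B=\bT\bU$ and $\mathbf B^-$, with Weyl group $W$, and a dual group $\bG^*$. The letter $\bS$ runs over the $F$-stable maximal tori of $\bG$, and $\eps_\bG$ is $-1$ to the power of the $\FF_q$-rank. If $\bT_w$ is a torus of type $w\in W$, then any conjugation invariant function $\phi$ satisfies
\begin{equation}\label{average}
\frac1{|G|}\sum_{\bS}|S|\,\phi(\bS)=\frac1{|W|}\sum_{w\in W}\phi(\bT_w).
\end{equation}

We identify $\overline\FF_p^\times$ with $\ZZ_{(p)}/\ZZ$ and embed it in $\CC^\times$ by $a\mapsto e^{2\pi ia}$. Let $Y$ and $X$ be the cocharacter and character lattices of $\bS$. Then $\bS=(Y\otimes\ZZ_{(p)})/Y$, and the dual torus is $\bS^*=(X\otimes\ZZ_{(p)})/X$. If $y$ and $x$ represent $t\in S$ and $s\in S^*$, the duality between $S$ and $S^*$ is
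\begin{equation}\label{pairing}
[t,s]=\exp2\pi i\langle(F-1)y,x\rangle=\exp2\pi i\langle y,(F^*-1)x\rangle.
\end{equation}
It is unchanged when $\bG$ and $\bG^*$ are exchanged. A pair $(\bS,\vartheta)$ with $\vartheta\in\Irr(S)$ thus determines a semisimple class $(s)$ of $G^*$. We write $(\bS,\vartheta)\sim s$, and $f(\vartheta)=f(s)$ for $f\in\CC R_p(G^*)$.

The constituents of the Deligne--Lusztig characters $R_\bS\vartheta$ with $(\bS,\vartheta)\sim s$ form the rational series $\mathcal E(s)$. These series partition $\Irr(G)$ \cite[Th\'eor\`eme~11.8]{Bo}; let $e_s\in\CC G$ be the corresponding central idempotents. Let $\St$ be the Steinberg character. The regular character, and the product of $\St$ by a class function $\rho$, are given by \cite[6.5.9, 7.5.5, 7.5.6]{Ca}
\begin{gather}
\mathrm{reg}=\frac1{|G|_p}\sum_{(\bS,\vartheta)}\eps_\bG\eps_\bS\,R_\bS\vartheta,\label{reg}\\
\St(g)\rho(g)=\sum_{(\bS,\vartheta),\ g\in S}\eps_\bG\eps_\bS\,\langle\rho,R_\bS\vartheta\rangle\,\vartheta(g).\label{strho}
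\end{gather}

Put $\OO=\ZZ[\zeta_p]$, where $\zeta_p=e^{2\pi i/p}$, and fix a regular character $\psi:U\to\OO^\times$ in the sense of \cite[Chapter~14]{DM}. The Gelfand--Graev module $\Gamma=\Ind_U^G\psi$ is the $\OO G$-module generated by a vector $v$ with the relations $uv=\psi(u)v$. Its character has no multiplicities and has exactly one constituent $\pi_s$ in each series $\mathcal E(s)$. Moreover $\pi_1=\St$, and $\langle\pi_s,R_\bS\vartheta\rangle=\eps_\bG\eps_\bS$ if $(\bS,\vartheta)\sim s$ \cite{Cu,DM}. By \eqref{strho}, the character $L_s=\St\cdot\pi_s$ is therefore
\begin{equation}\label{Ls}
L_s(g)=\sum_{(\bS,\vartheta)\sim s,\ g\in S}\vartheta(g).
\end{equation}

\subsection{An integrality property}

For $f\in\CC R_p(G^*)$ put $z_f=\sum_{(s)}f(s)e_s$. The map $f\mapsto z_f$ is an algebra homomorphism into the centre of $\CC G$.

\begin{proposition}\label{central}
If $f\in R_p(G^*)$, then $|G|_p\,z_f\in\ZZ G$.
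\end{proposition}

The first reductions below follow \cite{LS}. The last step imitates Dwork's trace formula \cite{Dw}.

\begin{proof}
Choose a central extension $\widetilde\bG^*$ of $\bG^*$ by a torus, with simply connected derived group. It is dual to an inclusion $\bG\subseteq\widetilde\bG$, and $|\widetilde G|_p=|G|_p$. Restriction from $\widetilde G$ to $G$ is compatible with rational series \cite[Proposition~11.7]{Bo}. Hence $z_f=z_{\tilde f}$, where $\tilde f$ is the inflation of $f$. By Steinberg's restriction theorem (see \cite[\S5]{LS}), the ring $R_p(\widetilde G^*)$ is spanned by characters of algebraic representations. Replacing $\bG$ by $\widetilde\bG$, we may thus assume that $f$ comes from an algebraic representation of $\bG^*$.

Define integers $f_\bS(t)$ by $f(\vartheta)=\sum_{t\in S}f_\bS(t)\vartheta(t)$. Write $g\in G$ in Jordan form as $g=tu^{-1}$, and let $\bC$ be the connected centralizer of $t$. Let $\bS_1$ be a quasi-split maximal torus of $\bC$, with Weyl group $W_\bC$ and twists $\bS_w$. We insert in \eqref{reg} the character formula for $R_\bS\vartheta(g^{-1})$ \cite[7.2.8]{Ca}, and we apply \eqref{average} in $\bC$. The coefficient of $g$ in $|G|_p\,z_f$ is
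\begin{equation}\label{coefficient}
\frac1{|G|}\sum_{(\bS,\vartheta)}\eps_\bG\eps_\bS\,f(\vartheta)\,R_\bS\vartheta(g^{-1})
=\frac{\eps_\bG\eps_\bC}{|W_\bC|}\sum_{w\in W_\bC}\det(w)\,f_{\bS_w}(t)\,Q_w(u),
\end{equation}
where the $Q_w$ are the Green functions of $\bC$. This number is rational.

By theorems of Lusztig \cite{Lu} and Shoji \cite{Sh}, valid for all $p$ and $q$ (see \cite[\S2]{Ge}), we have $Q_w(u)=\sum_i(-1)^i\tr(w\Phi_i\mid H_i)$. Here the $H_i$ are the Springer representations of $W_\bC$ attached to $u$, and $\Phi_i$ is the Frobenius endomorphism. Its eigenvalues are algebraic integers, and $\Phi_iw=F(w)\Phi_i$.

We express $f_{\bS_w}(t)$ in the same way. Let $Y$ be the cocharacter lattice of $\bS_1$, and let $m:Y\to\ZZ$ give the weight multiplicities of our representation. The function $m$ is $W_\bC$-invariant and has finite support. Let $\Omega\subseteq Y\otimes\ZZ_{(p)}$ be the coset of $Y$ that represents $t$; it is stable under $W_\bC$. By \eqref{pairing},
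$$f_{\bS_w}(t)=\sum_{y\in\Omega}m(wFy-y).$$
For a Euclidean norm invariant under $W_\bC$ and $F/q$, we have $\|wFy-y\|\geq\|y\|$. So we may replace $\Omega$ by its intersection $\Omega_0$ with a large ball, which is finite and $W_\bC$-stable. Define an endomorphism $A$ of $\ZZ\Omega_0$ by
$$A[y]=\sum_{y'\in\Omega_0}m(Fy-y')\,[y'].$$
Then $Aw=F(w)A$ and $\tr(wA)=f_{\bS_w}(t)$.

Up to sign, \eqref{coefficient} is now the alternating sum of the traces of the operators $A\otimes\Phi_i$ on the $\det$-isotypic parts of the modules $\ZZ\Omega_0\otimes H_i$. Each of these traces is a sum of eigenvalues of $A\otimes\Phi_i$, so it is an algebraic integer.
\end{proof}

\section{The descent algebra of a finite reductive group}\label{s2}

We now define the algebra $\Sigma(G)$ and its Solomon homomorphism, and establish their formal properties.

\subsection{Definition of $\Sigma(G)$}

Let $\mathcal H$ be the set of functions $h:G\to\OO$ such that $h(ugu')=\psi(uu')^{-1}h(g)$ for $u,u'\in U$. We identify $h$ with the endomorphism of $\Gamma$ that sends $v$ to $\sum_{g\in G/U}h(g)\,gv$. Every endomorphism of $\Gamma$ has this form. The ring $\mathcal H$ is commutative, and its product is
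$$(h*h')(g)=\sum_{k\in G/U}h(k)\,h'(k^{-1}g).$$
Let $\sgn$ be the sign character of the Coxeter group $W^F$. We extend it to $G$ by setting $\sgn(g)=\sgn(w)$ if $g\in\dot wB^-$ with $w\in W^F$, and $\sgn(g)=0$ if $g$ lies in none of these cosets. For $h\in\mathcal H$ we put
\begin{equation}\label{xh}
x_h=\sum_{g\in G}\sgn(g)\,h(g)\,g=\sum_{w\in W^F}\sgn(w)\sum_{b\in B^-}h(\dot wb)\;\dot wb.
\end{equation}
The \emph{descent algebra} $\Sigma(G)$ is the set of these elements of $\OO G$.

\begin{theorem}\label{algebra}
The map $h\mapsto x_h$ is injective, sends the unit to the unit, and satisfies $x_hx_{h'}=x_{h*h'}$. In particular $\Sigma(G)$ is a subalgebra of $\OO G$.
\end{theorem}
\begin{proof}
The element $a=\sum_w\sgn(w)\,\dot wB^-$ of $\ZZ[G/B^-]$ generates the Steinberg lattice, which we also denote by $\St$. The elements $ua$ with $u\in U$ form a $\ZZ$-basis of it \cite{St}. For $u,u'\in U$, the coefficient of $u'B^-$ in $ua$ is $\delta_{u,u'}$, and the coefficient of $uB^-$ in $g^{-1}a$ is $\sgn(gu)$. Hence
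$$g^{-1}a=\sum_{u\in U}\sgn(gu)\,ua.$$

The elements $g(ua\otimes v)=\psi(u)^{-1}gu\,(a\otimes v)$, for $g\in G/U$ and $u\in U$, form a basis of $\St\otimes\Gamma$. So this module is free over $\OO G$, with generator $a\otimes v$. We compute
\begin{align*}
(1\otimes h)(a\otimes v)&=\sum_{g\in G/U}h(g)\,g\,(g^{-1}a\otimes v)\\
&=\sum_{g\in G/U}\sum_{u\in U}h(g)\psi(u)^{-1}\sgn(gu)\;gu\,(a\otimes v)=x_h\,(a\otimes v).
\end{align*}
Thus $1\otimes h$ is right multiplication by $x_h$ on the regular module. The theorem follows, since $\mathcal H$ is commutative.
\end{proof}

By the Bruhat decomposition, $\mathcal H$ has a basis of functions $h_n$, supported on $UnU$ and equal to $1$ at $n$. Here $n$ runs over the elements of $N_G(\bT)$ such that $\psi(u)=\psi(n^{-1}un)$ for all $u\in U\cap nUn^{-1}$. So $\Sigma(G)$ has an explicit basis $(x_{h_n})$, whose coefficients are $0$ or roots of unity.

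\begin{example}
Take $G=\GL_n(q)$ and $\psi(u)=\psi_0(\sum u_{i,i+1})$, with $\psi_0$ a non-trivial character of $\FF_q$. The basis is indexed by the block antidiagonal matrices whose blocks are scalar, that is, by the $\FF_q^\times$-coloured compositions of $n$. In $\GL_2(q)$, the matrix $\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$ gives
$$x=\sum_{rs=-a/b}\psi_0(-r-s)\begin{pmatrix}br&0\\b&bs\end{pmatrix}-\sum_{r\in\FF_q}\psi_0(-r)\begin{pmatrix}br&a\\b&0\end{pmatrix}.$$
For $q=2$ one finds $x^2=2-x$. The Brauer character $f$ of the natural module has the values $2$ and $-1$, so $f-1$ satisfies the same equation.
\end{example}

\subsection{The Solomon homomorphism}

An element $h\in\mathcal H$ acts by a scalar on each constituent $\pi_s$ of $\Gamma$. Let $\theta_G(x_h)$ be the function on $G^*$ whose value at $g$ is this scalar, $s$ being the semisimple part of $g$. This defines an isomorphism of algebras
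$$\theta_G:\CC\Sigma(G)\longrightarrow\CC R_p(G^*).$$
We denote the preimage of $f$ by $x_f$. By the proof of Theorem~\ref{algebra}, right multiplication by $x_f$ on $\CC G\cong\St\otimes\CC\Gamma$ is $1\otimes z_f$. It acts by the scalar $f(s)$ on the summand with character $L_s$.

\begin{lemma}\label{trace}
For every class function $\rho$ on $G$ and every $f\in\CC R_p(G^*)$,
$$\rho(x_f)=\frac1{|W|}\sum_{w\in W}\frac1{|T_w|}\sum_{t\in T_w}\sum_{s\in T_w^*}\rho(t)\,f(s)\,[t,s]^{-1}.$$
\end{lemma}
\begin{proof}
We may assume that $\rho$ is an irreducible character. Right multiplication by $x_f$ has trace $\rho(1)\rho(x_f)$ on the $\rho$-isotypic component of $\CC G$. This trace is also $\rho(1)\sum_{(s)}f(s)\langle\rho,L_s\rangle$. Now apply \eqref{Ls} and \eqref{average}.
\end{proof}

\begin{theorem}\label{solomon}
The map $\theta_G$ restricts to an injective Solomon homomorphism from $\Sigma(G)$ to $\OO R_p(G^*)$. Its cokernel is killed by $|G|_p$.
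\end{theorem}
\begin{proof}
Take for $\rho$ the characteristic function of the identity in Lemma~\ref{trace}, and apply \eqref{average} in $\bG^*$. We get
$$\tau(x_f)=\frac1{|G^*|}\sum_{\bS^*}\sum_{s\in S^*}f(s).$$
By two theorems of Steinberg \cite[3.4.1, 6.6.1]{Ca}, the number of rational maximal tori that contain $s$ and the number of unipotent elements of $G^*$ that commute with $s$ are both equal to $\St(s)^2$. Hence $\tau(x_f)=\varphi(f)$.

If $f\in R_p(G^*)$, then $|G|_p\,z_f$ is an endomorphism of $\Gamma$ by Proposition~\ref{central}. So $|G|_p\,x_f\in\Sigma(G)$.

It remains to show that $\theta_G(x)\in\OO R_p(G^*)$ for $x\in\Sigma(G)$. The coordinate of $\theta_G(x)$ on an irreducible Brauer character is $c=\langle\theta_G(x),P\rangle$, where $P$ is the character of its projective cover. The values of $\theta_G(x)$ are eigenvalues of an endomorphism of a lattice, so they are algebraic integers. The numbers $P(s)/|C_{G^*}(s)|_p$ are algebraic integers too \cite[2.14]{Na}. Hence $|G|_{p'}\,c$ is an algebraic integer.

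The values of the Brauer character of the Steinberg module are powers of $p$ up to sign, so this character is a unit of $\ZZ[1/p]R_p(G^*)$. This ring therefore contains a function $f$ with $f(s)=\overline{P(s)}/\St(s)^2$ for all semisimple $s$. Then
$$c=\varphi(\theta_G(x)f)=\tau(xx_f)\in\OO[1/p].$$
The two statements on $c$ together give $c\in\OO$.
\end{proof}

\subsection{Symmetry property}

The groups $G$ and $G^*$ play the same role. For $y\in\Sigma(G^*)$, the function $\theta_{G^*}(y)$ can be evaluated on $\Sigma(G)$.

\begin{theorem}\label{symmetry}
For $x\in\CC\Sigma(G)$ and $y\in\CC\Sigma(G^*)$, we have $\theta_{G^*}(y)(x)=\theta_G(x)(y)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{trace} with $\rho=\theta_{G^*}(y)$ and $f=\theta_G(x)$. By \eqref{pairing}, the right-hand side is unchanged when $(G,x)$ and $(G^*,y)$ are exchanged.
\end{proof}

\subsection{Restriction to Levi subgroups}

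Let $L$ be a standard Levi subgroup of $G$. Let $LV\supseteq B$ and $V^-L\supseteq B^-$ be the corresponding parabolic subgroups. We define $\Sigma(L)$ by means of the restriction of $\psi$. Let $r_L:\OO G\to\OO L$ be the linear map that sends $ul\in V^-L$ to $l$ and the other elements of $G$ to $0$. It plays the role of the coproduct of the Mantaci--Reutenauer algebra.

\begin{proposition}\label{levi}
The map $r_L$ sends $\Sigma(G)$ into $\Sigma(L)$, and $\theta_L(r_L(x))$ is the restriction of $\theta_G(x)$ to $L^*$. In particular $r_L$ is multiplicative on $\Sigma(G)$.
\end{proposition}
\begin{proof}
For $h\in\mathcal H$ put $h_L(l)=\sum_{u\in V^-}h(ul)$. This function belongs to the algebra $\mathcal H$ of $L$. Since $\sgn(ul)=\sgn(l)$, formula \eqref{xh} gives $r_L(x_h)=x_{h_L}$.

Define $\beta:\Gamma\to\Gamma_L$ by $\beta(ulu'v)=\psi(u')\,lv_L$ for $(u,l,u')\in V^-\times L\times V$, and by $\beta(gv)=0$ for $g\notin V^-LV$. This map is $V^-L$-equivariant, and $\beta(h(v))=h_L(v_L)$. By Frobenius reciprocity, $\beta$ comes from a homomorphism of $\Gamma$ into the Harish-Chandra induction of $\Gamma_L$. Harish-Chandra induction sends the series $\mathcal E(s)$ of $L$ into the series $\mathcal E(s)$ of $G$ \cite[Th\'eor\`eme~11.10]{Bo}. Hence $\beta z_f=z_{f|L^*}\beta$ for all $f$. Taking $f=\theta_G(x_h)$ gives $h_L(v_L)=z_{f|L^*}v_L$, as required.
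\end{proof}

\section{A Solomon descent theory over the integers}\label{s3}

The homomorphism of Theorem~\ref{solomon} need not be surjective, and it involves $\zeta_p$. In this section we correct both defects.

\begin{theorem}\label{integral}
Let $\KK=\ZZ$ if $\bG=\GL_n$ is split, or if $\bG$ is simple of adjoint type and not of type ${}^2\!A_{2m}$. In all other cases let $\KK=\ZZ[e^{2\pi i/|G|}]$. There exist a subalgebra $\Sigma^\natural(G)$ of $\KK G$ and a bijective Solomon homomorphism
$$\theta^\natural_G:\Sigma^\natural(G)\longrightarrow\KK R_p(G^*).$$
They can be chosen so that $\theta^\natural_{G^*}(y)(x)=\theta^\natural_G(x)(y)$ for all $x\in\Sigma^\natural(G)$ and $y\in\Sigma^\natural(G^*)$.
\end{theorem}

It suffices to find a unit $c$ of $\CC G$ such that $cx_fc^{-1}\in\KK G$ for all $f\in R_p(G^*)$. Indeed $\tau$ and all class functions are invariant under conjugation, so Theorems~\ref{solomon} and~\ref{symmetry} carry over to the conjugate algebra.

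\subsection{A criterion}

The argument is of a kind familiar from the theory of optimal embeddings of orders.

\begin{proposition}\label{criterion}
Let $k\subseteq\CC$ be a number field with ring of integers $\KK$. Assume the following.
\begin{description}
\item[(A)] There is a projective $\KK[1/p]G$-module $\Gamma_0$ with the same character as $\Gamma$.
\item[(B)] For each $\chi\in\Irr(G)$, the restriction of $\chi$ to some torus $S$ has an irreducible constituent with values in $k(\chi)$.
\item[(C)] No simple component of $kG$ is a totally definite quaternion algebra.
\end{description}
Then there is a unit $c$ of $\CC G$ such that $cx_fc^{-1}\in\KK G$ for all $f\in R_p(G^*)$.
\end{proposition}
\begin{proof}
Put $\Lambda=\KK G$ and $A=kG$. Let $\Gamma_1$ be a $\Lambda$-lattice with $\Gamma_1[1/p]=\Gamma_0$, and put $\Gamma_2=\sum_fz_f\Gamma_1$, with $f\in R_p(G^*)$. By Proposition~\ref{central}, this is again a lattice with $\Gamma_2[1/p]=\Gamma_0$. It is stable under the $z_f$.

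The module $M=\St\otimes_\ZZ\Gamma_2$ is projective over $\Lambda$. At the primes above $p$, this holds because $\St$ is free over the Sylow subgroup $U$. At the other primes it follows from (A). Since $kM\cong A$, Swan's theorem \cite[32.11]{CR} shows that $M$ is locally free of rank one.

We identify $kM$ with $A$. Then $M=\Lambda\alpha$ for a finite idele $\alpha$ of $A$. The operator $1\otimes z_f$ becomes right multiplication by an element $\sigma(f)$ of $A$, and it preserves $M$. The homomorphisms $\sigma$ and $f\mapsto x_f$ are conjugate by a unit of $\CC G$, because they come from two free generators of the same $\CC G$-module.

We claim that every finite idele of the centre of $A$ is the reduced norm of an idele that commutes with all the $\sigma(f)$. Consider the simple component $A_\chi$ of $A$ that belongs to a character $\chi$, and identify its centre with $E=k(\chi)$. Let $(\bS,\vartheta)\sim s$ be given by (B). By \eqref{Ls},
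$$\langle L_s,\chi\rangle=\frac1{|G|}\sum_{(\bS',\vartheta')\sim s}|S'|\,\langle\vartheta',\chi|_{S'}\rangle>0.$$
So $f\mapsto f(s)$ is a common eigenvalue of the $\sigma(f)$ in $A_\chi\otimes_E\CC$. It takes its values in $E$, since $f(s)=\sum_tf_\bS(t)\vartheta(t)$.

The $E$-algebra generated by the $\sigma(f)$ in $A_\chi$ is commutative and semisimple. It therefore contains an idempotent $e\neq0$ with $e\sigma(f)=f(s)e$ for all $f$. The central simple $E$-algebra $eA_\chi e$ commutes with the $\sigma(f)$, and its reduced norm is surjective on finite ideles. If $b$ is one of its ideles, then $b+1-e$ is an idele of $A_\chi$ with the same reduced norm. This proves the claim.

Choose an idele $\beta$ that commutes with the $\sigma(f)$ and satisfies $\Nrd(\alpha\beta)=1$. The locally free module $\Lambda\alpha\beta$ is still stable under right multiplication by the $\sigma(f)$. It is stably free, by Fr\"ohlich's description of the class group in terms of reduced norms \cite[\S49A]{CR}. Condition (C) is the Eichler condition, under which stably free modules are free \cite[51.24]{CR}. Hence $\Lambda\alpha\beta=\Lambda d$ for some $d\in A^\times$. The inclusion $\Lambda d\,\sigma(f)\subseteq\Lambda d$ says that $d\sigma(f)d^{-1}\in\Lambda$.
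\end{proof}

\subsection{Proof of Theorem~\ref{integral}}

For $k=\QQ(e^{2\pi i/|G|})$ the three conditions are clear, since $k$ is a splitting field of $G$ and of its subgroups. We check them for $k=\QQ$ and the groups named in the theorem.

\medskip\noindent\emph{Condition (A).}
There is a homomorphism $j\mapsto t_j$ from $\FF_p^\times$ to $T$ such that every simple root takes the value $j$ at $t_j$. Then $\psi(t_jut_j^{-1})=\psi(u)^j$. Let $\gamma_j$ be the automorphism $\zeta_p\mapsto\zeta_p^j$ of $\OO$. The formula $\lambda\,gv\mapsto\gamma_j(\lambda)\,gt_j^{-1}v$ defines a semilinear action of the Galois group on $\Gamma$, which commutes with $G$.

The extension $\ZZ[1/p]\subseteq\OO[1/p]$ is unramified. So the module $\Gamma_0$ of fixed points in $\Gamma[1/p]$ satisfies $\OO\otimes\Gamma_0=\Gamma[1/p]$. It is therefore a direct summand of $\Gamma[1/p]$ over $\ZZ[1/p]G$, and so it is projective.

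\medskip\noindent\emph{Condition (C).}
All Schur indices of $\GL_n(q)$, hence of $\PGL_n(q)$, are equal to $1$ \cite[12.6]{Ze}. Each of the other groups has a non-abelian simple normal subgroup with abelian quotient. Such a group has no irreducible character of degree $2$.

\medskip\noindent\emph{Condition (B).}
We may assume that $\chi$ is not linear. We look for regular orbits of $T$ on the characters of an abelian subgroup, as in \cite{HSTZ}.

Let first $G=\GL_n(q)$, with centre $Z$, and let $\omega$ be the central character of $\chi$. Transvections act non-trivially in $\chi$. So $\chi$ contains a non-trivial character of the subgroup $\FF_q^{n-1}$ of $U$ given by the last column. It contains all of them, since they are conjugate. One of them has stabilizer $Z$ in $T$. Hence $\chi|_T$ contains $\Ind_Z^T\omega$, and so it contains the character $\mathrm{diag}(t_1,\dots,t_n)\mapsto\omega(t_1)$. This character has values in $\QQ(\chi)$. The same argument settles $\PGL_n(q)$.

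For $B_2(2)$ and $G_2(2)$ the torus $T$ is trivial. In the remaining groups, the unipotent elements generate a simple subgroup with abelian quotient.

Suppose that $p$ is the ratio of the squared lengths of the long and short roots. Then $G$ is simple of type $B$, $C$, $F_4$ or $G_2$. By \cite[Theorem~1.2]{HSTZ}, every irreducible character of such a group occurs in $\St^2=L_1$. By \eqref{Ls}, $\chi$ then contains the trivial character of some torus.

Suppose finally that $p$ is not this ratio. Let $\tilde\alpha$ be the highest root. Its height is odd, because the root system is not $A_{2m}$. Let $\Psi$ be the set of roots $\beta$ with $\langle\beta,\tilde\alpha^\vee\rangle=1$. The involution $\beta\mapsto\tilde\alpha-\beta$ exchanges the set $\Psi^+$ of the roots in $\Psi$ whose height exceeds half that of $\tilde\alpha$ with its complement $\Psi^-$. The groups
$$\mathbf Z=\bU_{\tilde\alpha},\qquad\mathbf A=\mathbf Z\prod_{\beta\in\Psi^+}\bU_\beta,\qquad\mathbf A'=\prod_{\beta\in\Psi^-}\bU_\beta$$
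are abelian and $F$-stable. The structure constants $N_{\beta,\tilde\alpha-\beta}$ are prime to $p$. So the commutator is a perfect $\FF_q$-bilinear pairing $A'\times A/Z\to Z\cong\FF_q$. Consequently $A'$ permutes transitively the characters of $A$ that have a given non-trivial restriction to $Z$.

Now $Z$ acts non-trivially in $\chi$. So $\chi|_A$ contains a character that is non-trivial on each factor $(\prod_{\beta\in o}\bU_\beta)^F$, where $o$ is an $F$-orbit in $\Psi^+\cup\{\tilde\alpha\}$. Each factor is a finite field, on which $t\in T$ acts by multiplication by some $\beta(t)$ with $\beta\in o$. The stabilizer of our character in $T$ is therefore killed by $\tilde\alpha$ and $\Psi^+$, hence by $\Psi$.

The set $\Psi\cup\{\tilde\alpha\}$ spans the root lattice. Indeed its real span is stable under every reflection, so it is the whole space. A root $\gamma$ orthogonal to $\tilde\alpha$ is then not orthogonal to some $\beta\in\Psi$, and one of $\beta\pm\gamma$ lies in $\Psi$.

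Since $\bG$ is adjoint, the stabilizer is trivial. Thus $\chi|_T$ contains the regular character of $T$, and in particular the trivial character. \qed

\begin{remark}
A finite simple group of Lie type can be treated in the same way. Let $\bG$ be simple and adjoint, let $H$ be the subgroup of $G$ generated by its unipotent elements, and let $H^*=G^*/Z(G^*)$. The characters of $G/H$ correspond to the elements $z$ of $Z(G^*)$, and multiplication by them sends $\mathcal E(s)$ to $\mathcal E(zs)$. So $z_f$ and $x_f$ are supported on $H$ when $f\in R_p(H^*)$. The proof of Proposition~\ref{criterion}, applied to $\Ind_U^H\psi$ over a splitting field, then embeds $R_p(H^*)$ isometrically in $\ZZ[e^{2\pi i/|G|}]H$. Here $H^*\cong H$, except that the types $B$ and $C$ are exchanged.
\end{remark}

\section{The ring of ordinary characters}\label{s4}

Solomon's homomorphism is surjective for the symmetric groups. In this section we reach all the characters of the general linear groups, with rational coefficients, and we then give an obstruction over the integers.

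\subsection{The square of the Steinberg representation}

The degree $q^{n(n-1)}$ of $L_1=\St^2$ is the number of unipotent elements of $\GL_n(q)$. We refine this equality according to the Jordan type. The inversion over subspaces used below was suggested by Brown's semigroup \cite{Br}.

\begin{theorem}\label{square}
The character $\St^2$ of $\GL_n(q)$ is a sum $\sum_{\lambda\vdash n}L_\lambda$, where $L_\lambda$ is the character of a representation, has rational values, and has degree the number of unipotent elements of Jordan type $\lambda$.
\end{theorem}
\begin{proof}
We use the following convention. Suppose that a group acts on a set and that virtual characters of the stabilizers are given equivariantly. Then their sum over the set denotes the sum, over the orbits, of the induced characters.

For an $\FF_q$-space $V$, consider the virtual characters $\mu(V)=(-1)^{\dim V}\St$ and $\mathsf Q(V)=\St^2$ of $\GL(V)$. For $V\neq0$ we have
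\begin{equation}\label{mobius}
\sum_{A\subseteq V}\mu(A)=\sum_{A\subseteq V}\mu(V/A)=0\qquad\text{and}\qquad\sum_{A\oplus C=V}\mu(A)\,\mathsf Q(C)=0.
\end{equation}
The first two equalities are the relation $\sum(-1)^ie_ih_{n-i}=0$ for unipotent characters. The third is obtained from the second on multiplying by $\St$, because the restriction of $\St$ to a parabolic subgroup is induced from the Steinberg character of a Levi subgroup.

For a subspace $N\subseteq V$, define a virtual character of its stabilizer by
$$D(V,N)=\sum_{A\oplus C=V,\ A\supseteq N}\mu(A/N)\,\mathsf Q(C).$$
By \eqref{mobius}, we have $\sum_ND(V,N)=\mathsf Q(V)$, and $D(V,0)=0$ if $V\neq0$. The Steinberg character is invariant under duality, so
$$D(V^*,I^\perp)=\sum_{A\oplus C=V,\ C\subseteq I}\mu(I/C)\,\mathsf Q(C).$$
Using \eqref{mobius} again, we get for each subspace $C$ of $V$
\begin{equation}\label{dual}
\sum_{I\subseteq C}D(V^*,I^\perp)=\sum_{A:\ A\oplus C=V}\mathsf Q(C).
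\end{equation}

Now let $N\neq0$ and $\bar V=V/N$. The complements of $N$ form a torsor under $\Hom(\bar V,N)$. The functions on this torsor split into eigenlines $\Xi_\xi$, indexed by the dual space $\Hom(N,\bar V)$ and permuted by the stabilizer of $N$. For $\bar C\subseteq\bar V$, the functions on the set of lifts of $\bar C$ to $V$ form the sum of the $\Xi_\xi$ with $\xi(N)\subseteq\bar C$.

A pair $(A,C)$ in the definition of $D(V,N)$ amounts to a decomposition $\bar V=\bar A\oplus\bar C$ together with a lift of $\bar C$. We apply \eqref{dual} in $\bar V$, then \eqref{mobius}, and obtain
\begin{align}
D(V,N)&=\sum_{\xi,\,I}\Xi_\xi\;D(\bar V^*,I^\perp)\sum_{\bar C\supseteq I+\xi(N)}\mu(\bar V/\bar C)\notag\\
&=\sum_{I+\xi(N)=\bar V}\Xi_\xi\;D(\bar V^*,I^\perp).\label{recursion}
\end{align}
No signs remain in this recursion.

Let $\lambda$ be a partition of $\dim V$ with $\dim N$ parts. Let $\bar\lambda$ be obtained by subtracting $1$ from each part, and let $j$ be its number of parts. Starting from $D_\varnothing(0,0)=\CC$, we define representations
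$$D_\lambda(V,N)=\bigoplus_{\substack{I+\xi(N)=\bar V\\ \dim\bar V/I=j}}\Xi_\xi\otimes D_{\bar\lambda}(\bar V^*,I^\perp),\qquad L_\lambda=\bigoplus_ND_\lambda(V,N).$$
The condition $I+\xi(N)=\bar V$ forces $\dim\bar V/I\leq\dim N$. So \eqref{recursion} and induction give $D(V,N)=\sum_\lambda D_\lambda(V,N)$, whence $\St^2=\sum_\lambda L_\lambda$. For fixed $I$, the Galois group permutes the lines $\Xi_\xi$ that occur, so all these characters are rational.

It remains to compute the degrees. Fix a complement of $N$. A nilpotent endomorphism of $V$ with kernel $N$ and type $\lambda$ is given by an endomorphism $\nu$ of $\bar V$ of type $\bar\lambda$, together with a map $\bar V\to N$ that is injective on the $j$-dimensional space $\ker\nu$. By transposition, the number of these maps is the number of $\xi:N\to\bar V$ that map onto a given $j$-dimensional quotient. By induction, $\dim D_\lambda(V,N)$ is therefore the number of nilpotent endomorphisms with kernel $N$ and type $\lambda$.
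\end{proof}

For example, $L_{(1^n)}$ is the trivial representation and $L_{(2^m)}$ is the Shalika model. The construction involves no choices, so $L_\lambda$ is also invariant under field automorphisms.

\subsection{The Solomon homomorphism of $\GL_n(q)$}

Let $G=\GL_n(q)$, so that $G^*\cong G$. Let $c$ be the class of an element of $G^*$ with Jordan decomposition $su$. The centralizer of $s$ is dual to a subgroup $C\cong\prod_i\GL_{m_i}(q^{d_i})$ of $G$, and $s$ defines a linear character $\hat s$ of $C$. The element $u$ has a Jordan type $\lambda_i$ in each factor. We put
$$L_c=\Ind_C^G\Bigl(\hat s\otimes\bigotimes_iL_{\lambda_i}\Bigr).$$

\begin{theorem}\label{full}
Let $G=\GL_n(q)$.
\begin{enumerate}
\item The regular character of $G$ is $\sum_cL_c$, and $L_c(1)=|c|$ for each conjugacy class $c$.
\item The map $\theta^\natural_G:\Sigma^\natural(G)\to R_p(G^*)$ extends to a bijective Solomon homomorphism over $\QQ$, from a subalgebra of $\QQ G$ onto $\QQ R(G^*)$. If $\epsilon_c\in\CC G$ is the idempotent that lifts the characteristic function of $c$, then the left ideal $\CC G\epsilon_c$ has character $L_c$.
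\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $\pi_s=\eps_\bG\eps_\bC R_\bC^\bG(\hat s\,\St_C)$. The formula for the product of $\St$ by a Lusztig induction \cite[12.18]{DM} gives $L_s=\Ind_C^G(\hat s\,\St_C^2)$. By Theorem~\ref{square}, $L_s$ is the sum of the $L_c$ over the classes $c$ with semisimple part $s$, and $L_c(1)=|c|$. The $L_s$ add up to the regular character.

(ii) Let $f\in R(G^*)$ act on $L_c$ by the scalar $f(c)$. Then $\bigoplus_cL_c$ is a module over $\QQ G\otimes R(G^*)$, with character $g\otimes f\mapsto\sum_cL_c(g)f(c)$. The Galois automorphism that raises the $|G|$-th roots of unity to the power $j$ sends $L_c$ to $L_{c^j}$ and $f(c)$ to $f(c^j)$. So this character is rational.

The Schur indices of $G$ are equal to $1$, so $\QQ G\otimes R(G^*)$ is a product of matrix algebras over fields. Our module therefore has a $\QQ$-form. By the proof of (i), its restriction to $\QQ G\otimes R_p(G^*)$ has the same character as $\QQ G$, on which $R_p(G^*)$ acts on the right through $(\theta_G^\natural)^{-1}$. These two modules are thus isomorphic.

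Transporting the action of $R(G^*)$ gives an extension $\sigma:\QQ R(G^*)\to\QQ G$ of $(\theta_G^\natural)^{-1}$. It is injective because no $L_c$ is zero. Finally $|G|\,\tau(\sigma(f))=\sum_cL_c(1)f(c)=|G|\,\varphi(f)$.
\end{proof}

We do not claim that the symmetry property holds on the whole of this larger algebra.

\subsection{An obstruction over the integers}

\begin{theorem}\label{obstruction}
Let $G$ and $H$ be finite groups of the same order, and let $\KK$ be the ring of integers of a number field. Suppose that there is a surjective Solomon homomorphism $\theta:\Sigma\to\KK R(H)$ with $\Sigma\subseteq\KK G$. Let $\ell$ be a prime that divides $|Z(G)|$. Then $H$ has a linear character $\chi$ with $\chi^\ell=1$ such that every $\ell$-regular element of $H$ commutes with an $\ell$-element outside $\ker\chi$.
\end{theorem}
\begin{proof}
We may assume that $\KK$ contains the $|H|$-th roots of unity. Extend $\theta$ to $\CC\Sigma$. If $\theta(x)=0$, then $\tau(x^j)=0$ for all $j\geq1$. So $x$ is nilpotent, since $|G|\tau$ is the regular trace. Lift the characteristic functions of the classes $c$ of $H$ to orthogonal idempotents $\epsilon_c$. The module $M_c=\CC G\epsilon_c$ has dimension $|G|\tau(\epsilon_c)=|c|$.

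Let $z\in Z(G)$ have order $\ell$, and define a class function $\lambda$ on $H$ by $\lambda(c)=\tr(z\mid M_c)/|c|$. Each value of $\lambda$ is an average of $\ell$-th roots of unity, and $\lambda(1)\neq0$. For $x\in\CC\Sigma$, the element $x-\sum_c\theta(x)(c)\epsilon_c$ is nilpotent and commutes with $z$. Hence
\begin{equation}\label{centre}
\tau(zx)=\varphi(\theta(x)\lambda).
\end{equation}
Since $\theta$ is surjective, it follows that $\lambda=\sum_\chi a_\chi\chi$ with all $a_\chi$ in $\KK$.

Choose $\chi$ with $a_\chi\neq0$, and a Galois automorphism $\gamma$ with $|\gamma(a_\chi)|\geq1$. The function $\gamma\circ\lambda$ is bounded by $1$, so the sum of the squared moduli of its coefficients is at most $1$. Therefore $\lambda=a_\chi\chi$, and $\gamma\circ\lambda$ has modulus $1$ everywhere. Thus the values of $\lambda$ are $\ell$-th roots of unity. It follows that $\chi$ is linear and that $\chi^\ell=1$.

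Let $h\in H$ be $\ell$-regular, and let $X$ be the set of elements whose $\ell'$-part is conjugate to $h$. Let $\widehat\KK$ be the completion of $\KK$ at a prime above $\ell$. By Brauer's characterization of characters, the characteristic function of $X$ lies in $\widehat\KK\otimes R(H)$. It lifts to an idempotent $e$ of $\widehat\KK\otimes_\KK\Sigma$. The character of the projective module $\widehat\KK Ge$ vanishes at $z$, so $\tau(ze)=0$. By \eqref{centre}, the sum of $\chi$ over $X$ is zero. Hence $\chi$ is not constant on $X$, which is the assertion.
\end{proof}

\begin{corollary}\label{nogo}
Suppose that $G=\GL_n(q)$ with $\gcd(n,q-1)>1$, or that $\bG$ is semisimple and simply connected with $Z(G)\neq1$. Then there is no Solomon homomorphism from a subalgebra of $\KK G$ onto $\KK R(G^*)$, for any ring of integers $\KK$.
\end{corollary}
\begin{proof}
Let $\ell$ divide $\gcd(n,q-1)$ in the first case and $|Z(G)|$ in the second. Then $\ell\neq p$, so a regular unipotent element of $G^*$ is $\ell$-regular. The $\ell$-elements that commute with it are central in $\bG^*$. In the second case they are trivial, because $\bG^*$ is adjoint. In the first case their determinants are $n$-th powers, so they lie in the kernel of every linear character $\chi$ with $\chi^\ell=1$. In both cases Theorem~\ref{obstruction} applies.
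\end{proof}

\end{document}
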